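\documentclass[aps,pra,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{Exact Heating Limits for Entangled Coherent State Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much heating two vibrational qubits, each encoded in a
pair of coherent states, can withstand before their entanglement is
transferred to two ions for a Bell test. If the modes gain $n_a$ and $n_b$
phonons on average, a violation of the Clauser--Horne--Shimony--Holt
inequality is attainable if and only if $n_a^2+n_b^2<1/2$, and we give a
heralded transfer that attains it. We also derive an exact separability
criterion for the heated entangled coherent state, which for matched
amplitudes remains entangled until $n_a^2+n_b^2=1$.
\end{abstract}
\pacs{03.65.Ud, 03.65.Yz, 42.50.-p}
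\maketitle

A harmonic oscillator can hold a qubit in the span of the two coherent
states $\ket{\alpha}$ and $\ket{-\alpha}$~\cite{Coc99}. The Bell states of
two such {\em cat qubits} are entangled coherent states~\cite{San92}, and
states of this kind have been produced in the two-dimensional motion of a
trapped ion~\cite{Jeo23}. Their lifetime in a trap is limited by heating,
which adds on average $n=\gamma t$ phonons to a mode in a time~$t$. The
rate at which heating flips the phonon number parity grows as $\alpha^2$,
so one might expect the time available for a Bell test to vanish at large
amplitude.

Munro, Milburn and Sanders~\cite{Mun00} proposed swapping the entanglement
onto the electronic states of two ions and testing the
Clauser--Horne--Shimony--Holt (CHSH) inequality $B\le2$~\cite{Cla69} there.
Keeping at most one heating event, of probability $\delta$, they found
$B=2\sqrt2(1-\delta)$. With their estimate $\delta=n\alpha^2$, a violation
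requires $n\lesssim0.29/\alpha^2$. Later work has supplied more accurate
pulse sequences~\cite{Sin25,Bie26}, optimised
measurements~\cite{Erk26}, and an analysis of the Bell violation under
damping at zero temperature~\cite{Wil02}. The strongest result we know of
for heating concerns entanglement alone. Gaussian states become separable
once $n_a+n_b\ge1$, but non-Gaussian states can last
longer~\cite{Sab11,Fil14}. Filippov and Ziman~\cite{Fil14} showed that an
entangled coherent state survives when
\begin{equation}\label{FZ}
n_a<\frac{1+n_b}{1+2n_b}\quad\text{and}\quad n_b<\frac{1+n_a}{1+2n_a}.
\end{equation}
They did not show that this condition is necessary, or that the surviving
entanglement can violate a Bell inequality. Quantum capacities under the
same noise have also been studied~\cite{Mel26}, but these refer to
arbitrarily many modes, whereas we consider a single pair.

In this paper we treat the heating exactly and allow any local transfer.
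The transfer may be heralded before the measurement settings are chosen,
as in tests of hidden nonlocality~\cite{Pop95}. We prove that {\em there
exist amplitudes, a state of the two cat qubits and a transfer giving $B>2$
if and only if}
\begin{equation}\label{main}
n_a^2+n_b^2<\tfrac12 .
\end{equation}
For equal rates the limit is $\gamma t<1/2$, and it is approached at large
amplitude. The value $2\sqrt2(1-\delta)$ is replaced by
$2\sqrt2\sqrt{1-\delta}$, which we show to be optimal in the regime of
Ref.~\cite{Mun00}. We also find exactly when a heated entangled coherent
state is separable. Condition~(\ref{FZ}) turns out to be necessary for
equal amplitudes, while unequal amplitudes enlarge it to $n_a^2+n_b^2<1$.

The modes $a$ and $b$ are prepared in the state
\begin{equation}\label{ecs}
\ket{\psi}=c_+\ket{\alpha,\beta}+c_-\ket{-\alpha,-\beta},
\end{equation}
with $\alpha,\beta>0$ and $c_\pm\ne0$. For $c_+=c_-$ this is the Bell state
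$\ket{\bf 0}\ket{\bf 0}+\ket{\bf 1}\ket{\bf 1}$ of Ref.~\cite{Mun00}, the
logical states being the unnormalised even and odd coherent states.
Formulae written for mode $a$ hold equally for mode $b$, and we attach
subscripts only when both appear. We put $x=(a+a^\dagger)/\sqrt2$,
$p=i(a^\dagger-a)/\sqrt2$ and $\Pi=(-1)^{a^\dagger a}$.

Our transfer is a form of one-bit teleportation~\cite{Zho00}. Each mode is
assigned an ion in the state $(\ket0+\ket1)/\sqrt2$. We apply the
controlled parity $\exp(i\pi a^\dagger a\ket1\bra1)$, which is also used in
Ref.~\cite{Mun00}, and then test whether the mode is in a chosen
state~$\ket\chi$. A positive result implements the operator
\begin{equation}\label{K}
K=\frac{1}{\sqrt2}\Big(\ket0\bra\chi+\ket1\bra\chi\Pi\Big)
\end{equation}
from the mode to the ion. We shall take $\ket\chi$ to be either a coherent
state or a finite superposition of number states. The test then consists of
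a displacement, or of a reversed Law--Eberly sequence~\cite{Law96} on an
auxiliary ion, followed by detection of the ground state. A run is accepted
if both tests are positive. Acceptance precedes the choice of settings, so
it opens no detection loophole. As in Ref.~\cite{Mun00}, we let the heating
act before the transfer.

The heating model is that of Ref.~\cite{Mun00}: each mode undergoes the
jumps $a$ and $a^\dagger$ with a common rate constant~$\gamma$. The master
equation is solved by a random displacement,
\begin{equation}
{\cal E}(\rho)=\int\frac{d^2z}{\pi n}\,e^{-|z|^2/n}D(z)\rho D^\dagger(z),
\end{equation}
with $n=\gamma t>0$. For $j,l=\pm1$, a Gaussian integral gives the
coherent state matrix element
\begin{multline}\label{husimi}
\bra z{\cal E}(\ket{j\alpha}\bra{l\alpha})\ket z\\
=\frac{e^{(jl-1)\alpha^2}}{1+n}
\exp\left[-\frac{(z^*-l\alpha)(z-j\alpha)}{1+n}\right].
\end{multline}
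We introduce $q=n/(1+n)$, $Q=q^{a^\dagger a/2}$,
$\mu=\alpha/\sqrt{n(1+n)}$, $k=\sqrt2\mu$ and
\begin{equation}\label{uv}
u=e^{-k^2},\qquad v=e^{-2q\alpha^2}=u^{n^2}.
\end{equation}
The normally ordered exponential of $-a^\dagger a/(1+n)$ is $Q^2$, and
$Qa^\dagger Q^{-1}=\sqrt q\,a^\dagger$. Hence Eq.~(\ref{husimi}) is
equivalent to
\begin{align}
{\cal E}(\ket{j\alpha}\bra{l\alpha})
 &=\frac{e^{-\alpha^2/(1+n)}}{1+n}\,QA_{jl}Q,\label{dyad}\\
A_{jl}&=v^{(1-jl)/2}\,e^{j\mu a^\dagger}e^{l\mu a}.\label{A}
\end{align}
In terms of the quadratures,
\begin{equation}\label{Axp}
A_{\pm\pm}=e^{-k^2/4}e^{\pm kx},\qquad
A_{\pm\mp}=v\,e^{k^2/4}e^{\mp ikp}.
\end{equation}

It is useful to vary the factor $v$ in Eq.~(\ref{A}) with everything else
held fixed. For an abstract qubit with orthonormal basis $\ket{e_\pm}$ and
a real number $w$, define
\begin{equation}
{\cal M}_w(\ket{e_j}\bra{e_l})
=w^{(1-jl)/2}\,Qe^{j\mu a^\dagger}e^{l\mu a}Q .
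\end{equation}
Up to a constant, heating the state $\sum_jc_j\ket{j\alpha}$ amounts to
applying ${\cal M}_v$ to $\sum_jc_j\ket{e_j}$. The map ${\cal M}_1$ is
completely positive, as one sees by inserting a sum over number states
between the two exponentials. For $w=u=e^{-2\mu^2}$ the prefactor converts
normal order into antinormal order, so that
\begin{align}
{\cal M}_u(\ket{e_j}\bra{e_l})
&=e^{-\mu^2}Qe^{l\mu a}e^{j\mu a^\dagger}Q\nonumber\\
&=e^{-\mu^2}\!\int\!\frac{d^2z}{\pi}\,e^{j\mu z^*+l\mu z}\,Q\ket z\bra zQ .
\end{align}
This map measures the qubit and prepares a coherent state, so it breaks
entanglement. If $|w|\le w'$, then ${\cal M}_w$ equals ${\cal M}_{w'}$
preceded by a dephasing of the qubit. We conclude that {\em ${\cal M}_w$ is
completely positive for $|w|\le1$ and entanglement breaking for
$|w|\le u$.}

The herald can undo the factors $Q$ in Eq.~(\ref{dyad}). Let $\ket\phi$ be
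a normalised Gaussian state, let $\ket{\phi_M}$ be its projection onto at
most $M$ phonons, and choose $\ket\chi\propto Q^{-1}\ket{\phi_M}$. There is
a $\zeta>1$, depending only on the squeezing of $\phi$, for which
$\|\zeta^{a^\dagger a}\phi\|$ is finite. For $j=l$, the left side of
Eq.~(\ref{dyad}) is a displaced thermal state, of operator norm $1/(1+n)$.
Using this identity with $q$ replaced by $1/\zeta$ gives
$\|e^{\pm\mu a}\zeta^{-a^\dagger a/2}\|^2=e^{\mu^2/(\zeta-1)}$, and so
\begin{equation}\label{trunc}
\|e^{\pm\mu a}(\phi-\phi_M)\|^2
\le e^{\mu^2/(\zeta-1)}\,\zeta^{-M}\|\zeta^{a^\dagger a}\phi\|^2 .
\end{equation}
Matrix elements of $A_{jl}$ between the states $\phi_M$ and $\Pi\phi_M$
therefore converge as $M\to\infty$. The same argument applies to two-mode
Gaussian states. We may thus calculate with $A_{jl}$ and $\phi$, and any
strict inequality obtained in this way holds for a physical state
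$\ket\chi$ with finite~$M$.

We can now decide when the heated state~(\ref{ecs}) is entangled. It
depends on $v_a$ and $v_b$ only through $V=v_av_b$, so it is also produced
by ${\cal M}_V\otimes{\cal M}_1$ and by ${\cal M}_1\otimes{\cal M}_V$. It
is therefore separable if $V\le u_a$ or $V\le u_b$. For the converse,
transpose mode $b$ in the number basis, which interchanges its operators
$A_{+-}$ and $A_{-+}$. After removal of the factors $Q$ and a positive
constant, the result is
\begin{equation}\label{PT}
|c_+|^2e^{X}+|c_-|^2e^{-X}
+\frac{V}{\sqrt{u_au_b}}\left(c_+c_-^*e^{-iP}+{\rm H.c.}\right),
\end{equation}
where $X=k_ax_a+k_bx_b$ and $P=k_ap_a-k_bp_b$. Since
$[X,P]=i(k_a^2-k_b^2)$, there is a pure Gaussian state in which $X$ and $P$
both have variance $d=|k_a^2-k_b^2|/2$. If $k_a=k_b$, any $d>0$ is
possible. By adjusting the two mean values, we make the expectation
of~(\ref{PT}) equal to
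\begin{equation}
2|c_+c_-|\left(e^{d/2}-\frac{Ve^{-d/2}}{\sqrt{u_au_b}}\right).
\end{equation}
This can be made negative whenever $V>\max(u_a,u_b)$, and a negative
partial transpose implies entanglement~\cite{Per96}. Thus {\em the heated
state is entangled if and only if $V>\max(u_a,u_b)$,} that is,
\begin{multline}\label{crit}
\frac{n_a\alpha^2}{1+n_a}+\frac{n_b\beta^2}{1+n_b}\\
<\min\left\{\frac{\alpha^2}{n_a(1+n_a)},\frac{\beta^2}{n_b(1+n_b)}\right\}.
\end{multline}

For $\alpha=\beta$ this reduces to condition~(\ref{FZ}). We call the
amplitudes {\em matched} if $u_a=u_b=u$, which fixes only their ratio. In
that case $V=u^{n_a^2+n_b^2}$, and the state is entangled precisely when
\begin{equation}\label{disc}
n_a^2+n_b^2<1 .
\end{equation}
No other ratio does better, because $V\le\max(u_a,u_b)^{n_a^2+n_b^2}$. For
example, $n_b=1/2$ permits $n_a<\sqrt3/2$, compared with $n_a<3/4$ in
condition~(\ref{FZ}).

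We turn to the Bell test, taking $c_+=c_-$. Let
$T_z=\langle\sigma_z\otimes\sigma_z\rangle$ and
$T_x=\langle\sigma_x\otimes\sigma_x\rangle$ for the ions in an accepted
run. Measuring $\sigma_z$ or $\sigma_x$ on the first ion and
$\sigma_z\cos\theta\pm\sigma_x\sin\theta$ on the second, with
$\tan\theta=T_x/T_z$, gives
\begin{equation}
B=2\sqrt{T_z^2+T_x^2}.
\end{equation}
We choose $\phi(x)\propto\exp[-(x-x_0)^2/4s]$, for which
\begin{align}
\bra\phi e^{\pm kx}\ket\phi&=e^{\pm kx_0+k^2s/2},\nonumber\\
\bra\phi e^{\pm kx}\Pi\ket\phi&=e^{-x_0^2/2s+k^2s/2},\nonumber\\
\bra\phi e^{\mp ikp}\ket\phi&=e^{-k^2/8s},\nonumber\\
\bra\phi e^{\mp ikp}\Pi\ket\phi&=e^{-(2x_0\mp k)^2/8s}.\label{elements}
\end{align}
Insert these in Eqs.~(\ref{K}) and~(\ref{Axp}), and remove the common
factor $\frac12\exp(kx_0+k^2s/2-k^2/4)$. The image of $A_{\pm\pm}$ on the
ion has trace $1+\epsilon$, its trace with $\sigma_z$ is
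$\pm(1-\epsilon)$, and its trace with $\sigma_x$ is positive. The image of
$A_{\pm\mp}$ has trace $\omega$, its trace with $\sigma_z$ vanishes, and
its trace with $\sigma_x$ is at least~$\xi$. Here
\begin{align}
\epsilon&=e^{-2kx_0},\nonumber\\
\omega&=2v\exp\left[\tfrac12k^2(1-s)-kx_0-k^2/8s\right],\nonumber\\
\xi&=v\exp\left[\tfrac12k^2(1-s)-kx_0-(2x_0-k)^2/8s\right].
\end{align}
With ${\cal N}=(1+\epsilon_a)(1+\epsilon_b)+\omega_a\omega_b$, we obtain
\begin{equation}\label{T}
T_z=\frac{(1-\epsilon_a)(1-\epsilon_b)}{\cal N},\qquad
T_x\ge\frac{\xi_a\xi_b}{\cal N}.
\end{equation}

Now set $x_0=k/2$, so that $\epsilon=u$, $\xi=vu^{s/2}$ and
$\omega=2vu^{s/2+1/(8s)}$. As $s\to0$, Eq.~(\ref{elements}) shows that the
images of $A_{++}$, $A_{--}$ and $A_{+-}$ tend to ${\rm diag}(1,u)$,
${\rm diag}(u,1)$ and $v\ket0\bra1$ respectively. The Bell parameter tends
to
\begin{equation}\label{B0}
B_0=\frac{2\sqrt{(1-u_a)^2(1-u_b)^2+V^2}}{(1+u_a)(1+u_b)}.
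\end{equation}
A transfer with $s>0$ and finite $M$ therefore violates the inequality
whenever
\begin{equation}\label{suff}
V^2>4(u_a+u_b)(1+u_au_b).
\end{equation}
For matched amplitudes this reads $u^{2(n_a^2+n_b^2)}>8u(1+u^2)$. Under
condition~(\ref{main}) it holds for all sufficiently large amplitudes,
which proves that the condition is sufficient. Moderate amplitudes already
go a long way: $\alpha=\beta=1$ and $n_a=n_b=1/3$ give $u=e^{-9/2}$,
$V=e^{-1}$ and $B_0>2.04$. The limiting state of the ions has a negative
partial transpose if $V>u_a+u_b$. For large matched amplitudes the transfer
thus leaves the ions entangled throughout the region~(\ref{disc}).

To bound the cost, fix $n_a$, $n_b$ and $s\le1/8$ with
$n_a^2+n_b^2+s<1/2$. For matched amplitudes, Eq.~(\ref{T}) gives
$1-T_z^2=O(u)$ and $T_x^2/u\to\infty$. The norm
$\|\zeta^{a^\dagger a}\phi\|$ is a Gaussian integral of size $e^{O(k^2)}$,
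so by Eq.~(\ref{trunc}) a cutoff $M=O(\alpha^2)$ makes the truncation
errors $O(u^2)$. Since $\|Q^{-1}\phi_M\|^2\le q^{-M}$, a run is accepted
with probability at least $e^{-O(\alpha^2)}$.

Simpler transfers suffice for weaker heating. Let $\alpha=\beta$ and
$n_a=n_b=n$. The herald $\ket\chi=\ket\alpha$ corresponds to $x_0=nk$ and
$s=1/2$, giving $\epsilon=e^{-4\alpha^2/(1+n)}$, $\xi=v^2$ and
$\omega=2v\sqrt\epsilon$. Because ${\cal N}^2-(1-\epsilon)^4\le64\epsilon$,
we have $B>2$ once
\begin{equation}
\frac{v^8}{\epsilon}=\exp\left[\frac{4(1-4n)\alpha^2}{1+n}\right]>64 .
\end{equation}
This covers every $n<1/4$. The acceptance probability is
${\cal N}/[4(1+n)^2(1+e^{-4\alpha^2})]$, which then exceeds $16\%$ at all
amplitudes.

Every run can be accepted if we instead measure $x$ and flip the ion when
$x<0$. The operators $\sigma_z$ and $\sigma_x$ then represent
${\rm sgn}\,x$ and $\Pi$, the pseudospin operators of Ref.~\cite{Gou04}.
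The Wigner function follows from Eq.~(\ref{husimi}) on replacing $1+n$ by
$\frac12+n$ and dividing by $\pi$, and it gives
\begin{equation}\label{det}
1-T_z=O\big(e^{-2\alpha^2/(1+2n)}\big),\quad
T_x\ge\frac{e^{-8n\alpha^2/(1+2n)}}{2(1+2n)^2}.
\end{equation}
Large amplitudes therefore give a violation for every $n<1/8$.

A herald cannot be avoided in the whole region~(\ref{main}). For
$n_a\ge1/2$ the heated mode can be regarded as one output of a symmetric
Gaussian cloner~\cite{Cer00}. Both settings can then be measured at once,
one on each clone, and no unheralded CHSH test succeeds with {\em any}
encoding. Our transfer still succeeds at, for instance, $n_a=0.6$ and
$n_b=0.3$.

We next show that the value~(\ref{B0}) is nearly optimal. From here on a
transfer is any pair of completely positive maps ${\cal K}_a$ and
${\cal K}_b$, each from a mode to its ion. Protocols that use classical
communication before the settings are chosen are sums of such products, and
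obey the same bounds. Direct CHSH tests on the modes are also covered. A
violation survives truncation to finitely many phonons, and a
finite-dimensional state that violates the CHSH inequality can be filtered
locally to two qubits with at least the same violation~\cite{Mas06}.

An affine function $g(w)$ that is nonnegative on $[-1,1]$ is a nonnegative
combination of $1+w$ and $1-w$. For $-1<w\le w'<1$ it therefore satisfies
\begin{equation}\label{affine}
\frac{1-w'}{1-w}\,g(w)\le g(w')\le\frac{1+w'}{1+w}\,g(w).
\end{equation}
Estimates of this type underlie the use of Hilbert's projective metric for
probabilistic operations~\cite{Ree11}.

Fix a transfer and replace $V$ by $w$ in the heated state~(\ref{ecs}). The
unnormalised state of the ions is affine in $w$, positive for $|w|\le1$ and
separable at $w=0$. At $w=0$ the population of any Bell state is thus at
most the sum of the other three. Applying Eq.~(\ref{affine}) to this
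population and to this sum, we find that at $w=V$ the normalised
populations $p_0,\dots,p_3$ in any Bell basis are at most $(1+V)/2$. The
largest value of $B^2/4$ over spin directions is the sum of the two largest
squared singular values of the spin correlation matrix~\cite{Hor95}. In a
suitable Bell basis this equals
$2(p_0-p_3)^2+2(p_1-p_2)^2\le2\sum_\nu p_\nu^2\le1+V^2$. Combining this
with Eq.~(\ref{B0}), the supremum over all transfers obeys
\begin{equation}\label{opt}
1-2u_a-2u_b\le\frac{B_{\rm opt}}{2\sqrt{1+V^2}}\le1 .
\end{equation}

The regime of Ref.~\cite{Mun00} is that of two equal modes with
$\alpha\to\infty$ at fixed $n\alpha^2$. There $u\to0$ and
$V^2\to e^{-8n\alpha^2}$. Upward and downward jumps in the two modes occur
at a total rate $4\gamma\alpha^2$, so the probability of a net parity flip
is $\delta=(1-e^{-8n\alpha^2})/2$. (To first order this is four times the
estimate used in that reference.) Equation~(\ref{opt}) becomes
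\begin{equation}
B_{\rm opt}=2\sqrt2\,\sqrt{1-\delta},
\end{equation}
which exceeds 2 for every $\delta<1/2$.

It remains to prove that condition~(\ref{main}) is necessary. We do so for
every state of the two cat qubits, including those not of the
form~(\ref{ecs}), and we begin with one mode. Let $v=u^{1/r}$ with $r\ge2$.
For any $2\times2$ matrix $F$ and any completely positive map ${\cal K}$
from the mode to a qubit, put
\begin{equation}\label{Lambda}
\Lambda_w(\rho)={\cal K}\big[{\cal M}_w(F\rho F^\dagger)\big].
\end{equation}
Its Pauli matrix is
$R_{\nu\nu'}(w)=\frac12\Tr[\sigma_\nu\Lambda_w(\sigma_{\nu'})]$, with
$\nu,\nu'=0,\dots,3$ and $\sigma_0=1$. We write $N=R_{00}$ and assume
$N(v)>0$. Let $\lambda_1\ge\lambda_2$ be the two largest singular values of
the lower $3\times3$ block of $R(v)/N(v)$. We claim that
\begin{equation}\label{lemma}
\lambda_1^r+\lambda_2^r\le1 .
\end{equation}

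By absorbing rotations into $F$ and ${\cal K}$, we may assume that
$R_{11}=\lambda_1N$ and $R_{22}=\lambda_2N$ at $w=v$. When $\Lambda_w$ acts
on half of a Bell state, the unnormalised Bell populations are
\begin{align}
p_{0,3}&=\tfrac14\left[N+R_{33}\pm(R_{11}+R_{22})\right],\nonumber\\
p_{1,2}&=\tfrac14\left[N-R_{33}\pm(R_{11}-R_{22})\right].
\end{align}
They are affine in $w$, nonnegative for $|w|\le1$, and at most $N/2$ for
$|w|\le u$. In particular $p_0\le N-p_0$ at $w=u$, so Eq.~(\ref{affine})
gives, at $w=v$,
\begin{equation}
p_0\le\frac{(1+v)(1-u)}{(1+u)(1-v)}\,(N-p_0).
\end{equation}
Since $R_{11}+R_{22}\le2p_0$, it follows that
\begin{equation}\label{first}
\lambda_1+\lambda_2\le1+\frac{v-u}{1-uv}.
\end{equation}
Next, $E=N-R_{11}=2(p_2+p_3)$ is nonnegative on $[-1,1]$. At $w=\pm u$ we
have $R_{11}\pm R_{22}\le N$ for both signs, that is, $|R_{22}|\le E$. Hence
\begin{align}
R_{22}(v)&=\frac{(v+u)R_{22}(u)-(v-u)R_{22}(-u)}{2u}\nonumber\\
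&\le\frac{(v+u)E(u)+(v-u)E(-u)}{2u}\nonumber\\
&=\frac vu\,E(u^2/v)\le\frac{v-u^2}{u(1-v)}\,E(v),
\end{align}
where the last step is Eq.~(\ref{affine}) again. Thus
\begin{equation}\label{second}
\lambda_1+\kappa\lambda_2\le1,\qquad\kappa=\frac{u(1-v)}{v-u^2}<1,
\end{equation}
and $\kappa\lambda_1+\lambda_2\le1$ follows from $\lambda_1\ge\lambda_2$.

These three inequalities confine $(\lambda_1,\lambda_2)$ to a polygon in
the positive quadrant. Its vertices are $(0,0)$, $(1,0)$,
$(\lambda,y\lambda)$ and their mirror images in the diagonal. Solving
Eqs.~(\ref{first}) and~(\ref{second}) as equalities, with $u=e^{-h}$, gives
\begin{equation}
y=\frac{v-u^2}{1-u^2v},\qquad\frac1\lambda=1+\frac{1-y}{2\cosh h}.
\end{equation}
The left side of Eq.~(\ref{lemma}) is convex, so it suffices to show that
$1+y^r\le\lambda^{-r}$. Two applications of Bernoulli's inequality give
\begin{equation}\label{bern}
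\lambda^{-r}\ge1+\frac{r(1-y)}{2\cosh h}\ge1+\frac{1-y^{r/2}}{\cosh h}.
\end{equation}
Moreover,
\begin{equation}
\frac{1-y}{1+y}=\frac{1-v}{1+v}\,\coth h .
\end{equation}
We have $-\ln y=2\,{\rm artanh}[(1-y)/(1+y)]$, and artanh is convex on
$[0,1)$ and vanishes at the origin. Hence $-\ln y\ge-\coth h\,\ln v$, or
$y^r\le G\equiv e^{-h\coth h}$. By Eq.~(\ref{bern}) we now need only
\begin{equation}\label{G}
G\cosh h+\sqrt G\le1 .
\end{equation}
To verify this, we use
\begin{equation}
h\coth h=1+\sum_{m\ge1}\frac{2h^2}{h^2+m^2\pi^2}
\ge1+\frac{h^2}{3}-\frac{h^4}{45}.
\end{equation}
For $h^2\le3/2$ this is at least $1+3h^2/10$. As $\cosh h\le e^{h^2/2}$,
the left side of Eq.~(\ref{G}) is then at most
$e^{-1+h^2/5}+e^{-1/2-3h^2/20}$. This bound is convex in $h^2$, and its end
values $e^{-1}+e^{-1/2}$ and $e^{-0.7}+e^{-0.725}$ are both below~1. For
$h^2\ge3/2$, monotonicity gives $h\coth h\ge1.45>\ln4$, so $\sqrt G<1/2$.
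Also $h\coth h-h=2hu^2/(1-u^2)\ge u^2$, so
$2G\cosh h\le(1+u^2)e^{-u^2}\le1$. This establishes Eq.~(\ref{G}) and hence
Eq.~(\ref{lemma}).

Suppose now that $n_a^2+n_b^2\ge1/2$. Choose $r_a,r_b>2$ such that
$1/r_a\le n_a^2$, $1/r_b\le n_b^2$ and
\begin{equation}\label{holder}
\frac12+\frac1{r_a}+\frac1{r_b}=1 .
\end{equation}
We may take $v=u^{1/r}$ for each mode, because the remaining dephasing can
be included in the state of the abstract qubits. By linearity we may then
take that state to be pure, and write it as
$(F\otimes1)(\ket{e_+e_+}+\ket{e_-e_-})/\sqrt2$. The unnormalised
expectations of $\sigma_\nu\otimes\sigma_{\nu'}$ for the ions form the
matrix $R_aJR_b^T$. Here $J={\rm diag}(1,1,-1,1)$, and $R_a$, $R_b$ are
Pauli matrices of maps of the form~(\ref{Lambda}) at $w=v$.

It is enough to consider spin measurements along unit vectors
${\bf m}_1,{\bf m}_1'$ and ${\bf m}_2,{\bf m}_2'$. The only other extreme
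two-outcome observables are $\pm1$, which commute with the alternative
setting and give no violation. The CHSH operator is
$2\sum_{\nu,\nu'\ge1}C_{\nu\nu'}\sigma_\nu\otimes\sigma_{\nu'}$, where
\begin{equation}
2C={\bf m}_1({\bf m}_2+{\bf m}_2')^T+{\bf m}_1'({\bf m}_2-{\bf m}_2')^T .
\end{equation}
The matrix $C$ has rank at most two, and $\Tr C^TC=1$. The inequality
$B\le2$ is equivalent to
\begin{equation}\label{goal}
\Tr(S_1S_2S_3)\ge0,
\end{equation}
with $S_1={\rm diag}(1,-C^T)$, $S_2=R_a$ and $S_3=JR_b^T$.

We use the Lorentz description of qubit filtering~\cite{Ver01}, together
with a fixed-point choice of filters similar to that of Ref.~\cite{Fil18}.
In this description positive operators form the forward cone of the metric
$\eta={\rm diag}(1,-1,-1,-1)$. Every Lorentz boost is the Pauli matrix of a
map $\rho\mapsto F'\rho F'^\dagger$.

By continuity we may assume that $F$ is invertible, and add to each
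${\cal K}$ a small multiple of the map $\rho\mapsto\sigma_0\Tr\rho$. Then
$S_2$ and $S_3$ send every nonzero vector of the closed cone into its
interior, and $S_1$ preserves the interior. By Brouwer's theorem
$S_1S_2S_3$ has an eigenvector $f$ inside the cone. Let $L_3$, $L_2$ and
$L_1$ be boosts taking the time axis to the directions of $f$, $S_3f$ and
$S_2S_3f$, and put $L_0=L_3$. Each of the matrices
\begin{equation}
S_m'=L_{m-1}^{-1}S_mL_m=
\begin{pmatrix}N_m&{\bf d}_m^T\\0&T_m\end{pmatrix}
\end{equation}
preserves the time axis, which gives the triangular form shown, with
$N_m>0$. Consequently
\begin{equation}\label{trace}
\Tr(S_1S_2S_3)=N_1N_2N_3+\Tr(T_1T_2T_3).
\end{equation}

Boosts can be absorbed into $F$ and ${\cal K}$, and conjugation by $J$
takes boosts to boosts. Thus $S_2'$ and $(JS_3')^T$ are again Pauli
matrices of maps of the form~(\ref{Lambda}). Equation~(\ref{lemma})
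therefore holds for $T_2/N_2$ with exponent $r_a$, and for $T_3/N_3$ with
exponent~$r_b$.

The matrix $S_1$ has rank at most three, so $T_1$ has rank at most two. The
quantity $\Tr(\eta S^T\eta S)$ is unchanged by boosts on either side of $S$
and equals 2 for $S=S_1$, whence
\begin{equation}
N_1^2-|{\bf d}_1|^2+\Tr T_1^TT_1=2 .
\end{equation}
Since $\|C\|\le1$, the matrix $S_1^T$ never decreases the Minkowski square
of a vector, and the same is true of $S_1'^T$. Applied to the unit time
vector, this gives $N_1^2-|{\bf d}_1|^2\ge1$. Hence
$\Tr T_1^TT_1\le1\le N_1^2$, so $T_1/N_1$ obeys Eq.~(\ref{lemma}) with
exponent~2.

Finally, for singular values $\lambda_i(T)$ in decreasing order, one
has~\cite{Hor91}
\begin{equation}
|\Tr(T_1T_2T_3)|\le\sum_i\lambda_i(T_1)\lambda_i(T_2)\lambda_i(T_3).
\end{equation}
Only $i=1,2$ contribute. H\"older's inequality with the
exponents~(\ref{holder}) bounds the sum by $N_1N_2N_3$, and
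Eq.~(\ref{trace}) then gives Eq.~(\ref{goal}). This completes the proof
that condition~(\ref{main}) is necessary and sufficient.

The two limits extend to thermal damping and amplification. Consider a
phase-insensitive Gaussian channel of power gain $g>0$ that takes the
vacuum to a thermal state of mean occupation $n>\max(0,g-1)$.
Equation~(\ref{husimi}) holds with $\alpha$ replaced by $\sqrt g\,\alpha$
inside the square brackets. We then have
$u=\exp\{-2g\alpha^2/[n(1+n)]\}$ and $v=u^\tau$, where
\begin{equation}
\tau=\frac{n(1+n-g)}{g}.
\end{equation}
The reciprocal of this parameter also occurs in bounds on two-way
capacities~\cite{Pir26}. The arguments for conditions~(\ref{main})
and~(\ref{disc}) used only the form of ${\cal M}_v$ and the exponent in
Eq.~(\ref{uv}). Those conditions therefore become $\tau_a+\tau_b<1/2$ and
$\tau_a+\tau_b<1$.

In conclusion, a pair of cat qubits heated at equal rates can be made to
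violate the CHSH inequality precisely when $\gamma t<1/2$. The entangled
coherent state~(\ref{ecs}) with equal amplitudes stays entangled precisely
when $\gamma t<1/\sqrt2$. One controlled parity and one heralding test per
mode suffice to approach both limits. Close to the first limit our
construction gives a small violation and a small acceptance probability,
and we have treated the transfer operations as ideal. We have not
determined whether another encoding in a single pair of modes, or another
Bell inequality, tolerates more heating.

\end{document}
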